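# Minkowski decomposability of weighted root polytopes of regular matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higashitani and Mori determined the graphs whose symmetric edge polytope is Minkowski decomposable. We solve the same problem for every polytope that contains the origin in its interior and has its vertices on the rays of a unimodular system. Thus graphs are replaced by regular matroids, arbitrary weights are allowed, and central symmetry is dropped. In dimension at least three, the decomposable polytopes form two infinite series and two exceptional families, one of which is not graphic. Apart from combinatorial 3-cubes, each has exactly two indecomposable summands up to homothety. In particular, we classify the decomposable Kantorovich–Rubinstein polytopes of all finite metric spaces.

## 1. Introduction

A polytope $Q$ is a *summand* of $P$ if $P=Q+R$ for some polytope $R$. We call $P$ *decomposable* if it has a summand that is not of the form $tP+x$ with $t\ge0$.

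### Previous results

The symmetric edge polytope of a graph $G$ is $\operatorname{conv}\{\pm(e_i-e_j):\{i,j\}\in E(G)\}$. Higashitani and Mori [HM] proved that, for connected $G$ on $n\ge3$ vertices, it is decomposable if and only if $G$ is $K_n$, $K_{2,n-2}$ or $K_{1,1,n-2}$. Their proof connects triangular faces and applies McMullen's criterion [M].

Symmetric edge polytopes have three well-studied generalizations:

- Kantorovich–Rubinstein polytopes of finite metric spaces [V, AFGZ];
- symmetric edge polytopes of regular matroids, due to Tóthmérész and to D'Alì, Juhnke-Kubitzke and Koch (see [DJK, DHO]);
- edge polytopes of strongly connected digraphs [H, KPT].

To my knowledge, decomposability has not been classified in any of these classes. For the first, Alexander, Fradelizi, García-Lirola and Zvavitch [AFGZ] settled the special case of Cartesian products, which arise only from $K_{2,n-2}$ with equal weights. For the different class of $0/1$-polytopes, the problem was solved in [HPS]. We treat the three generalizations at once.

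### Results

Let $V$ be a real vector space of dimension $d$. A finite set $U\subset V\setminus\{0\}$ is *unimodular* if all bases of $\operatorname{span}U$ contained in $U$ have the same determinant up to sign. Examples are the nonzero columns of a totally unimodular matrix, and in particular any set of *roots* $e_i-e_j$.

A *weighted system* $(U,w)$ is a unimodular set $U$ with a function $w:U\to\mathbb R_{>0}$ such that
$$P=P(U,w)=\operatorname{conv}\{\hat u:u\in U\},\qquad \hat u=u/w(u),$$
contains $0$ in its interior and has every $\hat u$ as a vertex. The last condition is harmless, since non-vertices can be deleted. We do not assume $U=-U$.

Two weighted systems are *equivalent* if one is obtained from the other by a linear isomorphism and a replacement of $w$ by $w-\ell$, where $\ell\in V^*$ and $w-\ell>0$ on $U$. The second operation translates the polar of $P$.

**Theorem 1.** *Let $d\ge3$. Then $P(U,w)$ is decomposable if and only if $(U,w)$ is equivalent to one of the following systems.*

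- **(A)** $U=\{e_i-e_j: i\ne j\in[d+1]\}$ and $w(e_i-e_j)=a_i+a_j$, where all $a_i>0$.
- **(B)** $U=\{\pm y_i\pm h: i\in[d-1]\}\cup T$, where $y_1,\dots,y_{d-1},h$ is a basis and $T\subseteq\{2h,-2h\}$. Here $w(\pm y_i\pm h)=a_i>0$, and $0<w<2\min_i a_i$ on $T$.
- **(C)** $d=4$, $U=\{p_i+q_j:i,j\in[3]\}$ and $w$ is constant. Here $p_1,p_2,q_1,q_2$ is a basis and $\sum p_i=\sum q_j=0$.
- **(D)** $d=3$, and $U$ consists of $(\pm1,\pm1,0)$ with weight $a$ and $(\pm1,0,1),(0,\pm1,-1)$ with weight $b$, where $0<a<2b$.

All signs are independent. Dimension two is classical: every polygon except the triangle is decomposable.

The *deformation cone* of $P$ is the cone of summands of dilates of $P$, taken modulo translations.

**Theorem 2.** *Let $d\ge3$ and let $P=P(U,w)$ be decomposable. If $P$ is a combinatorial 3-cube, its deformation cone has dimension $3$. Otherwise it has dimension $2$. In that case $P=Q_1+Q_2$ with $Q_1,Q_2$ indecomposable, and the summands of $P$ are exactly the translates of $sQ_1+tQ_2$ with $s,t\in[0,1]$.*

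**Corollary 3 (metric spaces).** *Let $\rho$ be a metric on $[n]$, $n\ge4$. The Kantorovich–Rubinstein polytope $\operatorname{conv}\{(e_i-e_j)/\rho(i,j):i\neq j\}$ is decomposable if and only if, after relabelling, one of the following holds.*

1. *$\rho(i,j)=a_i+a_j$ for all $i\ne j$, with all $a_i>0$.*
2. *$\rho(1,k)=\rho(2,k)=a_k$ and $\rho(k,l)=a_k+a_l$ for all distinct $k,l\ge3$.*
3. *$n=4$, and the space consists of the corners of an axis-parallel rectangle in the $\ell_1$-plane.*

**Corollary 4 (regular matroids).** *The symmetric edge polytope of a simple regular matroid of rank $n-1\ge3$ is decomposable if and only if the matroid is the cycle matroid of $K_n$, $K_{2,n-2}$ or $K_{1,1,n-2}$.*

**Corollary 5 (digraphs).** *Let $D$ be a strongly connected digraph on $n\ge4$ vertices, without loops or repeated arcs. Then $\operatorname{conv}\{e_i-e_j:(i,j)\in D\}$ is decomposable if and only if $D$ is one of the following:*

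1. *the complete digraph;*
2. *the bidirected $K_{2,n-2}$, together with none, one or both of the arcs inside the part of size two;*
3. *the complete digraph on four vertices minus a directed 4-cycle.*

For $n\ge4$, the theorem of [HM] is a special case of each corollary. Our proof does not use it.

Instead of connecting triangles, we start from one quadrilateral face that a nontrivial summand distorts. For $d\ge4$, unimodularity forces the 3-faces containing this quadrilateral to be triangular prisms, arranged like the vertices of a cross-polytope. There are three ways to glue opposite prisms, and they lead to (A), (B) and (C).

## 2. Tools

Throughout, $(U,w)$ is a weighted system with $d\ge3$. We identify a face $F$ of $P$ with the set $\{u\in U:\hat u\in F\}$. We write
$$[y_1,\dots,y_m]=\{y_i\pm h:i\in[m]\}$$
when $y_1,\dots,y_m,h$ are linearly independent and $h$ is understood. For roots we write $ij=e_i-e_j$ and $I\times J=\{ij:i\in I,\ j\in J\}$. If $I,J$ are disjoint 2-sets, $I\times J$ is called a *rectangle*.

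### 2.1 Deformations

A *deformation* is a map $\varphi:U\to V$ such that, for every edge $\{u,v\}$ of $P$,
$$\varphi(u)-\varphi(v)=\lambda_{uv}(\hat u-\hat v)\quad\text{for some }\lambda_{uv}\in\mathbb R.$$
The vectors $\lambda$ of *edge scalars* form a linear space $\Lambda(P)$, and $\lambda$ determines $\varphi$ up to translation. A deformation is *trivial* if $\lambda$ is constant.

By a theorem of Shephard ([S]; see also [G, §15.1] and [HPS, §2]), the summands of $P$ are exactly the polytopes $\operatorname{conv}\varphi(U)$ for deformations with $0\le\lambda\le1$. The deformation cone is $\{\lambda\in\Lambda(P):\lambda\ge0\}$, and it has dimension $\dim\Lambda(P)$. Thus $P$ is decomposable if and only if it has a nontrivial deformation.

Equivalent systems have the same $\dim\Lambda(P)$. This is Kallay's projective invariance [K], and we include the computation. Passing to $w-\ell$ applies the projective map $x\mapsto x'=x/(1-\ell(x))$ to $P$. Put $\varphi'(u)=\varphi(u)+\ell(\varphi(u))\hat u'$. Along an edge,
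$$\varphi'(u)-\varphi'(v)=\bigl(\lambda_{uv}(1-\ell(\hat v))+\ell(\varphi(v))\bigr)(\hat u'-\hat v').$$
The same construction with $-\ell$ inverts the linear map $\varphi\mapsto\varphi'$.

Given a deformation, call a 2-face *active* if $\lambda$ is not constant on its edges.

**Lemma 6.**

(a) *A nontrivial deformation has an active 2-face.*

(b) *Triangles are not active. Adjacent edges of an active quadrilateral have different scalars.*

(c) *Let $F$ be an active quadrilateral in a 3-face $G$, possibly $G=P$. Then each vertex of $F$ lies in a second active 2-face of $G$.*

*Proof.* (a) The graphs of $P$ and of its vertex figures are connected. So any two edges are joined by a sequence of edges in which consecutive ones share a 2-face.

(b) The cyclically oriented edge vectors $s_i$ of a polygon satisfy $\sum s_i=\sum\lambda_is_i=0$. Hence $\sum(\lambda_i-\lambda_1)s_i=0$. For a triangle, or for a quadrilateral with $\lambda_1=\lambda_2$, this is a relation between two adjacent edge vectors. These are independent, so $\lambda$ is constant on the polygon.

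(c) Go around the vertex in $G$. By (b) the scalar changes across $F$, so it changes across another 2-face. ∎

### 2.2 Unimodular sets

Unimodularity is preserved by taking subsets, adding negatives, and passing to the nonzero images in $V/\operatorname{span}S$ for $S\subseteq U$. Together with Cramer's rule, this gives the following standard facts.

- **(U1)** Coordinates of elements of $U$ in a basis from $U$ lie in $\{0,\pm1\}$. A minimal linear dependence can be scaled to have coefficients $\pm1$.
- **(U2)** For independent $x,y$, a unimodular set cannot contain all of $x,y,x+y,x-y$ up to sign. Hence it spans at most three lines in any plane.
- **(U3)** For independent $x,y,z$, it cannot contain all of $x,y,z,x+y,x+z,y+z$ up to sign.
- **(U4)** Let $H,S\subseteq U$ with $\operatorname{span}H\cap\operatorname{span}S=0$. If a nonzero $x\in\operatorname{span}H$ is congruent modulo $\operatorname{span}S$ to an element of $\pm U$, then $H\cup\{x\}$ is unimodular.

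**Lemma 7.** *Let $H=[y_1,\dots,y_m]$ with $m\ge2$, and let $0\ne x\in\operatorname{span}H$. If $H\cup\{x\}$ is unimodular, then $x$ is one of*
$$\pm2h,\qquad \pm y_i\pm h,\qquad \pm y_i\pm y_j\quad(i\ne j).$$

*Proof.* Write $x=\gamma h+\sum c_iy_i$. For arbitrary signs $\varepsilon_i$, take the basis consisting of $y_1\pm h$ and $y_i+\varepsilon_ih$ for $i\ge2$. The coordinates of $x$ are
$$\tfrac12\Bigl(c_1\pm\bigl(\gamma-\textstyle\sum_{i\ge2}\varepsilon_ic_i\bigr)\Bigr),\quad c_2,\ \dots,\ c_m.$$
By (U1) and symmetry in the indices, all $c_i\in\{0,\pm1\}$. A suitable choice of signs gives $|\gamma|+\sum|c_i|=2$. ∎

### 2.3 Faces

For each proper face $G$ there is $f\in V^*$ with $f\le w$ on $U$ and equality exactly on $G$. This has the following consequences.

- **(F1)** The weights satisfy every linear relation among the elements of $G$.
- **(F2)** If $u=u'+u''$ in $U$, then $w(u)<w(u')+w(u'')$. (Take $G=\{u\}$.)
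- **(F3)** The sum of two elements $u',u''$ of $G$ is not in $U$. (Otherwise $w(u')+w(u'')=f(u'+u'')\le w(u'+u'')$.)

Also, the elements of $G$ span distinct extreme rays of $\operatorname{cone}G$. This cone has dimension $\dim G+1$ and the same face lattice as $G$.

**Lemma 8.** *Every 2-face is a triangle or a quadrilateral. A quadrilateral has the form $\{z\pm h\pm k\}$ with $z,h,k$ independent.*

*Proof.* Any three elements of a 2-face are linearly independent. Modulo one element, the others therefore span distinct lines in a plane. By (U2) there are at most three others.

If $u_1,\dots,u_4$ is a quadrilateral in cyclic order, its diagonals cross. So (U1) gives $u_1+u_3=u_2+u_4$. Put $2z=u_1+u_3$, $2h=u_1-u_2$ and $2k=u_1-u_4$. ∎

Such a quadrilateral equals $[y_1,y_2]$ with $y_1=z+k$ and $y_2=z-k$. In this case the list of Lemma 7 is
$$\Omega=\{\pm2z,\ \pm2h,\ \pm2k,\ \pm z\pm h\pm k\}.$$

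**Lemma 9.** *Let $H=[y_1,\dots,y_m]$, $m\ge2$, be a facet of a proper face $G$. If $p,q\in G\setminus H$ are distinct, then $p-q=\pm2h$ or $p-q=y_i-y_j$ for some $i\neq j$.*

*Proof.* The images of $p$ and $q$ in the line $\operatorname{span}G/\operatorname{span}H$ are nonzero and point the same way. By unimodularity they are equal, so $p-q\in\operatorname{span}H$.

By (U4) with $S=\{q\}$, Lemma 7 applies to $p-q$. The possibilities to be excluded are, up to sign, $y_i\pm h$ and $y_i+y_j=(y_i+h)+(y_j-h)$. In those cases $p$ or $q$ would be a sum of other elements of $G$, so it would not span an extreme ray. ∎

**Lemma 10 (recognition).**

(a) *If $U$ consists of all roots on $[d+1]$ and every rectangle is a face, then $(U,w)$ is equivalent to (A).*

(b) *If $y_1,\dots,y_{d-1},h$ is a basis and all $[\pm y_i,\pm y_j]$ with $i\ne j$ are faces, then $(U,w)$ is equivalent to (B).*

*Proof.* Note that the inequalities (F2) are unaffected by subtracting a linear functional from $w$.

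(a) By (F1), $\delta(i,i')=w(ij)-w(i'j)$ is independent of $j\notin\{i,i'\}$. Choosing $j$ outside three given indices shows that $\delta(i,i')+\delta(i',i'')=\delta(i,i'')$. Thus $\delta(i,i')=\alpha_i-\alpha_{i'}$, and $w(ij)=\alpha_i+\beta_j$, for suitable numbers $\alpha_i,\beta_j$.

Subtract the functional $\ell(e_i)=(\alpha_i-\beta_i)/2$. The weights become $a_i+a_j$, where $a_i=(\alpha_i+\beta_i)/2$. Applying (F2) to $ij=il+lj$ gives $a_l>0$.

(b) By (F3), no $\pm y_i\pm y_j$ lies in $U$. So by Lemma 7, $U$ is as in (B). By (F1), $w(y+h)-w(y-h)$ has the same value $2\delta$ for all $y\in\{\pm y_1,\dots,\pm y_{d-1}\}$. Put
$$\ell(h)=\delta,\qquad \ell(y_i)=\tfrac12\bigl(w(y_i+h)-w(-y_i+h)\bigr).$$
Then $w-\ell$ takes a single value $a_i$ on the four vectors $\pm y_i\pm h$. This value is the mean of their old weights, so it is positive.

If $2h\in U$, apply (F2) to $y_i+h=(y_i-h)+2h$ and to $2h=(y_i+h)+(-y_i+h)$. This gives $0<(w-\ell)(2h)<2a_i$. The same argument applies to $-2h$. ∎

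## 3. The four families are decomposable

**Family (A).** The hyperplane $\sum x_i=0$ misses the vertices of the cross-polytope $\operatorname{conv}\{\pm e_i/a_i\}$ and meets its edges in the points $v_{ij}=(e_i-e_j)/(a_i+a_j)$. So $P$ is this section. Its edges are sections of triangles, namely the pairs $\{ij,ij'\}$ and $\{ij,i'j\}$. Define
$$\varphi(ij)=e_i-a_iv_{ij}-e_1=e_j+a_jv_{ij}-e_1.$$
This is a deformation with scalars $-a_i$ and $a_j$ on the two kinds of edges. It is therefore nontrivial.

**Family (B).** The set $U$ becomes a set of roots on taking $h=(e_1-e_2)/2$ and $y_i=(e_1+e_2)/2-e_{i+2}$. Its underlying graph is $K_{2,d-1}$ or $K_{1,1,d-1}$.

Put $a=\max a_i$ and $S=\operatorname{conv}\{\pm h/a\}$. Let $\varepsilon_u$ be the sign of the $h$-coordinate of $u$, and let $Q=\operatorname{conv}\{\hat u-\varepsilon_uh/a:u\in U\}$. Clearly $P\subseteq Q+S$. For the reverse inclusion we need $\hat u-2\varepsilon_uh/a\in P$.

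- If $u=y+\varepsilon_uh$ with $y=\pm y_i$, this point lies between $(y+h)/a_i$ and $(y-h)/a_i$.
- If $u\in T$, it lies between $\hat u$ and $-\varepsilon_uh/a\in P$, because $w(u)<2a$.

Hence $P=Q+S$.

**Family (C).** Here $P$ is a product of two triangles, so it is decomposable.

To see that $U$ is unimodular, consider the six relations $\sum_i(p_i+q_{\pi(i)})=0$ for $\pi\in S_3$. Each element of $U$ occurs for exactly one even and one odd $\pi$. The relations are thus the vertex stars of $K_{3,3}$, and they span the 5-dimensional space of all relations. So $U$ is the standard unimodular representation of the cographic matroid $M^*(K_{3,3})$, which is not graphic.

**Family (D).** The set $U$ becomes a set of roots under the identification
$$14=(1,0,1),\quad 43=(0,1,-1),\quad 32=(-1,0,1),\quad 21=(0,-1,-1).\tag{1}$$
The other four elements are $13,31,24,42$.

Put $r=a/b$ and $c=1-r\in(-1,1)$. After rescaling the coordinates, the vertices of $P$ are $(\pm1,\pm1,0)$, $(\pm r,0,1)$ and $(0,\pm r,-1)$. The inequalities
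$$\pm x_2+x_3\le1,\quad \pm x_1-x_3\le1,\quad \pm x_1+cx_3\le1,\quad \pm x_2-cx_3\le1$$
define four quadrilateral and four triangular facets. Each of their 14 edges lies in two of them, so there are no other facets. For signs $\varepsilon,\eta$, define
$$(\varepsilon,\eta,0)\mapsto(\varepsilon,0,0),\quad (\varepsilon r,0,1)\mapsto(\varepsilon,0,0),\quad (0,\eta r,-1)\mapsto(0,-\eta c,-1).$$
This is a deformation. Its scalars are $0$ on the two upper triangles, $1$ on the two lower triangles, and $1/r$ and $-c/r$ on the remaining two edges. So it is nontrivial.

This proves the "if" part of Theorem 1.

## 4. The neighbourhood of an active quadrilateral

In this section and the next, $d\ge4$ and a nontrivial deformation is fixed. By Lemmas 6 and 8, active quadrilaterals exist. Let $F=\{z\pm h\pm k\}$ be any one of them. A bar denotes the image in $V/\operatorname{span}F$, a space of dimension $d-3$.

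**Lemma 11.** *Every 3-face $G\supset F$ is a triangular prism $F\cup\{x\pm g\}$ with $g\in\{h,k\}$. All three of its quadrilaterals are active.*

*Proof.* By Lemma 9, differences of distinct elements of $G\setminus F$ lie in $\{\pm2h,\pm2k\}$. No two of these vectors sum to a third, so $|G\setminus F|\le2$. A pyramid over $F$ is excluded by Lemma 6(b),(c).

Hence, after possibly interchanging $h$ and $k$, we have $G=[z+k,z-k,x]$. This is a triangular prism. Each of its vertices lies in one triangle and two quadrilaterals, so Lemma 6(c) gives the last claim. ∎

From now on, a *prism* means a 3-face containing an active quadrilateral. We call $x$ its *tip* over $F$, and $g$ its *axis*. The axis is defined up to sign and depends only on the prism.

**Lemma 12.** *Exactly $2(d-3)$ prisms contain $F$. The images of their tips are the vectors of a basis of $V/\operatorname{span}F$ and their negatives. If two tips satisfy $\bar x'=-\bar x$, then*
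$$x+x'=\tau z,$$
*where $\tau=0$ if the two axes agree, and $\tau=\pm1$ otherwise.*

*Proof.* Since $0$ is interior to $P$, the cones over the proper faces form a complete fan. Those containing $F$ project to a complete fan of pointed cones in $V/\operatorname{span}F$. Its rays correspond bijectively to the prisms on $F$. If these have tips $x_i$ and axes $g_i$, the rays are spanned by the $\bar x_i$.

Take a minimal linear dependence $\sum_{i\in I}\sigma_i\bar x_i=0$. Then $|I|\ge2$, and by (U1) we may assume $\sigma_i=\pm1$. Write
$$s=\sum_{i\in I}\sigma_ix_i=\alpha z+\beta h+\gamma k.$$
For any signs $\varepsilon_i$,
$$s+\sum_{i\in I}\varepsilon_ig_i=\sum_{i\in I}\sigma_i(x_i+\sigma_i\varepsilon_ig_i).$$
Let $S$ consist of all but one of the vectors $x_i+\sigma_i\varepsilon_ig_i\in U$. Their images are independent, so $\operatorname{span}S\cap\operatorname{span}F=0$. By (U4) and Lemma 7,
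$$s+\sum_{i\in I}\varepsilon_ig_i\in\Omega\cup\{0\}\quad\text{for all signs }\varepsilon_i.\tag{2}$$

For a vector in $\Omega$, the absolute values of the $h$- and $k$-coordinates sum to at most $2$. Choosing the signs in (2) to maximize this sum gives
$$|\beta|+|\gamma|+|I|\le2.$$
Thus $|I|=2$ and $s=\alpha z$. The two rays are distinct, so we may take both $\sigma_i=1$. If both axes equal $g$, then $\alpha z+2g\in\Omega$, so $\alpha=0$. Otherwise $\alpha z+h+k\in\Omega$, so $\alpha=\pm1$.

All minimal dependences have size two, so the distinct lines $\mathbb R\bar x_i$ are independent. Since the fan is complete, they span the quotient and both rays of each line occur. ∎

Two prisms on $F$ with $\bar x'=-\bar x$ are called *opposite* over $F$, and $\tau$ is the *type* of each of them over $F$. Explicitly, the prism opposite to $[y_1,y_2,y_3]$ over $[y_1,y_2]$ is
$$
\begin{cases}
[y_1,y_2,-y_3]&\text{if }\tau=0,\\[2pt]
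[y_1,y_2]\cup\{\tau y_1-y_3,\ \tau y_2-y_3\}&\text{if }\tau=\pm1.
\end{cases}\tag{3}
$$

**Lemma 13.** *A prism has the same type over each of its three quadrilaterals.*

*Proof.* Let $\Pi=[y_1,y_2,y_3]$ and $\{i,j,l\}=\{1,2,3\}$. Applying (U2) modulo $y_l\pm h$ shows that
$$y_i+y_j\text{ and }y_i-y_j\text{ are not both in }\pm U.\tag{4}$$

Suppose the types differ. We may assume that $\Pi$ has type $\tau\ne0$ over $[y_1,y_2]$ and another type over $[y_1,y_3]$. By (3),
$$\tau y_1-y_3\in U,\qquad \tau y_2-y_3\in U.\tag{5}$$
Type $-\tau$ over $[y_1,y_3]$ would give $-\tau y_3-y_2\in U$, contradicting (4) and (5). So that type is $0$, and $[y_1,-y_2,y_3]$ is a prism.

Let $\sigma$ be the type of this prism over $[y_1,-y_2]$. If $\sigma\ne0$, then $\sigma y_1-y_3$ and $-\sigma y_2-y_3$ lie in $U$. By (4) and (5), the first forces $\sigma=\tau$ and the second forces $\sigma=-\tau$. Hence $\sigma=0$, and $[y_1,-y_2,-y_3]$ is a prism.

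Consider the type of this last prism over $[y_1,-y_3]$. Type $1$ gives $y_1+y_2\in U$, and type $-1$ gives $y_2+y_3\in U$. Both contradict (F3) for $\Pi$. Type $0$ makes $[y_1,y_2,-y_3]$ a prism. It is then the one opposite to $\Pi$ over $[y_1,y_2]$, contradicting $\tau\ne0$. ∎

We can now speak of the type of a prism $[y_1,y_2,y_3]$. By (3) and (F3):

- **(T0)** In type $0$, $[y_1,-y_2]$ is a face, so $y_1-y_2\notin U$.
- **(T+)** In type $1$, $y_i-y_j\in U$ for all $i\ne j$.
- **(T−)** In type $-1$, $-y_i-y_j\in U$ for all $i\ne j$.

**Lemma 14.** *All prisms on $F$ have the same type. Type $-1$ occurs only if $d=4$.*

*Proof.* For $d=4$ there is just one opposite pair. Let $d\ge5$, and suppose that a prism $\Pi$ on $F$ has type $\tau\ne0$. Let $\Pi'$ be a prism from any other opposite pair. The prism $\Pi$ and its opposite have different axes. So, after replacing $\Pi$ by its opposite if necessary, we can write
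$$\Pi=[y_1,y_2,y_3],\qquad \Pi'=[y_1,y_2,y_4]$$
with $y_1,\dots,y_4,h$ independent.

If $\tau=-1$, then (T−) contradicts (U3) modulo $y_4\pm h$. So type $-1$ does not occur, and $\tau=1$. Then $y_1-y_2\in U$ by (T+), so $\Pi'$ does not have type $0$. Hence it has type $1$. ∎

**Lemma 15.** *Suppose that two prisms on $F$ are not opposite and have different axes. Then their tips $x,x'$ satisfy $x+x'-z\in U$.*

*Proof.* Write the prisms as $\Pi=[y_1,y_2,y_3]$ and $\Pi'=F\cup\{x'\pm k\}$, where $y_1=z+k$, $y_2=z-k$ and $y_3=x$.

A complete fan of pointed cones whose rays are spanned by a basis and its negatives is the fan of orthants. So $\operatorname{cone}(\bar x,\bar x')$ is the image of the cone over a proper 4-face $G$, which has $\Pi$ and $\Pi'$ as facets.

The active quadrilateral $[y_1,y_3]$ lies in a facet of $G$ other than $\Pi$. By Lemma 11, that facet contains two elements of $G\setminus\Pi$ whose difference is $\pm2h$ or $\pm(y_1-y_3)$. Hence $G\setminus\Pi$ contains an element $r\ne x'\pm k$.

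By Lemma 9, both $r-(x'+k)$ and $r-(x'-k)$ have the form $\pm2h$ or $y_i-y_j$ with $i\ne j$. The second minus the first is $y_1-y_2$. This forces
$$r-(x'+k)\in\{y_3-y_1,\ y_2-y_3\}.$$
The second option gives $\bar r=\bar x'-\bar x\notin\operatorname{cone}(\bar x,\bar x')$. So $r=x'+k+y_3-y_1=x+x'-z$. ∎

## 5. Necessity for $d\ge4$

Fix an active quadrilateral $F$. Let $\mathcal C$ be the family of quadrilaterals that can be reached from $F$ by repeatedly passing to another quadrilateral of a common prism. All of them are active. By Lemmas 13 and 14, all prisms on members of $\mathcal C$ have the same type.

### Type $0$ gives (B)

First, all prisms on a given member of $\mathcal C$ have the same axis. Otherwise, apply Lemma 15 to tips $x,x'$ with different axes, and then to $-x,x'$. The image of $U$ modulo that quadrilateral would contain $\bar x$, $\bar x'$ and $\bar x'\pm\bar x$, contradicting (U2).

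So write $F=[y_1,y_2]$, where all prisms on $F$ have axis $h$. Their tips are $\pm y_3,\dots,\pm y_{d-1}$, and $y_1,\dots,y_{d-1},h$ is a basis. Put $Y=\{\pm y_1,\dots,\pm y_{d-1}\}$. By Lemma 7, any vector $x$ with $x+h,x-h\in U$ belongs to $Y$.

Suppose that $[y,y']\in\mathcal C$, with $y,y'\in Y$, lies in a prism with axis $h$. Then all its $2(d-3)$ prisms have axis $h$, and their tips lie in $Y\setminus\{\pm y,\pm y'\}$. This set has exactly $2(d-3)$ elements, so each of its elements $y''$ is a tip. Thus $[y,y'']$ and $[y',y'']$ also belong to $\mathcal C$ and lie in a prism with axis $h$.

Since $d-1\ge3$, repeating this step reaches every $[\pm y_i,\pm y_j]$ with $i\ne j$. Lemma 10(b) gives (B).

### Type $1$ gives (A)

Each opposite pair on $F=[y_1,y_2]$ contains one prism with axis $h$. Call the tips of these prisms $y_3,\dots,y_{d-1}$. Put $n=d+1$ and choose coordinates with
$$y_i+h=e_1-e_{i+2},\qquad y_i-h=e_2-e_{i+2}.$$
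Then $F=\{1,2\}\times\{3,4\}$. By (3), its prisms are $\{1,2\}\times\{3,4,l\}$ and $\{1,2,l\}\times\{3,4\}$ for $l\ge5$.

*The set $U$ contains every root.*

- By (T+), it contains all roots with both indices in $\{3,4,l\}$ or both in $\{1,2,l\}$.
- The opposite of $\{1,2,5\}\times\{3,4\}$ over $\{1,5\}\times\{3,4\}$ is $\{1,5\}\times\{2,3,4\}$. So $U$ contains all roots on $\{2,3,4\}$, and by symmetry all roots on $\{1,3,4\}$.
- For distinct $j,l\ge5$, Lemma 15 applied to $\{1,2\}\times\{3,4,l\}$ and $\{1,2,j\}\times\{3,4\}$ gives $jl\in U$.

*The set $U$ contains nothing else.* The only non-roots allowed by Lemma 7 are $\pm(y_i+y_j)$. Since $y_i-y_j\in U$, these are excluded by (U2) modulo $y_l\pm h$ for some $l\ne i,j$.

*Every rectangle is in $\mathcal C$.* Let $\{i,i'\}\times\{j,j'\}\in\mathcal C$. By Lemma 11, a prism on it adds one of the pairs
$$\{il,i'l\},\quad\{lj,lj'\},\quad\{li,li'\},\quad\{jl,j'l\},\qquad l\notin\{i,i',j,j'\}.$$
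The last two violate (F3), since $li+ij$ and $ij+jl$ are roots. This leaves $2(n-4)=2(d-3)$ candidates, so all of them occur. Hence we stay in $\mathcal C$ when any one of the four indices is replaced by an unused index. As $n\ge5$, such moves reach every rectangle. Lemma 10(a) gives (A).

### Type $-1$ gives (C)

Here $d=4$. Take a prism $[y_1,y_2,y_3]$ on $F$, and put $s=y_1+y_2+y_3$ and
$$p_i=y_i-s/3,\qquad q_1=s/3+h,\qquad q_2=s/3-h,\qquad q_3=-2s/3.$$
Write $\langle I,J\rangle=\{p_i+q_j:i\in I,\ j\in J\}$. The prism is $\langle[3],\{1,2\}\rangle$. We have $y_i=p_i-q_3/2$, so $-y_j-y_l=p_i+q_3$ whenever $\{i,j,l\}=[3]$. By (3), its three opposite prisms are the sets $\langle I,[3]\rangle$ with $|I|=2$. The same calculation with $p$ and $q$ interchanged shows that all $\langle[3],J\rangle$ with $|J|=2$ are prisms.

These six facets of $P$ are also the facets of the product of triangles $\operatorname{conv}\{p_i+q_j\}$, so their cones cover $V$. Hence $P$ has no other facets, and $U=\langle[3],[3]\rangle$.

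By (F1) on the nine quadrilaterals, $w(p_i+q_j)=\alpha_i+\beta_j$ for suitable numbers $\alpha_i,\beta_j$. Let $\alpha,\beta$ be their respective means. Subtracting the functional with $\ell(p_i)=\alpha_i-\alpha$ and $\ell(q_j)=\beta_j-\beta$ leaves the constant weight $\alpha+\beta>0$. This is (C).

## 6. Necessity for $d=3$

Fix a nontrivial deformation. There is a quadrilateral face, so $U\subseteq\Omega$ by Lemma 7. The determinant of $2z,2h,2k$ is, up to sign, twice that of three elements of the quadrilateral. So one of the pairs $\pm2z,\pm2h,\pm2k$ is disjoint from $U$. By the symmetry of $\Omega$ we may call it $\pm2z$. Setting
$$2z=e_1+e_2-e_3-e_4,\qquad 2h=e_1-e_2,\qquad 2k=e_3-e_4$$
makes $U$ a set of roots on $\{1,2,3,4\}$.

A quadrilateral face is a 4-cycle with two forward and two backward arcs (compare [KPT]). It is therefore a rectangle or a *diamond*
$$D_{ij}=\{il,\ lj,\ im,\ mj\},\qquad \{i,j,l,m\}=\{1,2,3,4\}.$$
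By (F3), if $D_{ij}$ is a face then $ij\notin U$. We repeatedly use Lemma 6(c): a vertex of an active quadrilateral lies in a second one.

Put $R=\{1,2\}\times\{3,4\}$ and $R'=\{3,4\}\times\{1,2\}$. If $D_{12}$ is a face, then $12\notin U$. The other possible quadrilateral faces at its vertices are then as follows.

| Vertex of $D_{12}$ | Other possible quadrilateral faces |
|---|---|
| $13$ | $R,\ D_{43},\ D_{23}$ |
| $14$ | $R,\ D_{34},\ D_{24}$ |
| $32$ | $R',\ D_{34},\ D_{31}$ |
| $42$ | $R',\ D_{43},\ D_{41}$ |

**Case 1: no diamond is active.** Each root lies in exactly two rectangles, and the six rectangles are connected through shared roots. So all six are active, and Lemma 10(a) gives (A).

**Case 2: $D_{ij}$ and $D_{jl}$ are active for some distinct $i,j,l$.** Say these are $D_{12}$ and $D_{23}$. Since $23\notin U$, neither $R$ nor $D_{24}$ is a face. The row for $14$ shows that $D_{34}$ is active. The same argument applied to $D_{23},D_{34}$ shows that $D_{41}$ is active. Hence $U$ consists of the eight roots other than $12,23,34,41$.

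The only linear relation among $14,43,32,21$ is that their sum is zero. After subtracting a linear functional, these four have a common weight $b$, the mean of their old weights. By (F1) on the four diamonds, $13,31,24,42$ then have a common weight $a$, again the mean of their old weights. So $a,b>0$, and (F2) for $13=14+43$ gives $a<2b$. By (1), this is (D).

**Case 3: some diamond, say $D_{12}$, is active, and Case 2 does not occur.** The last entry of each row of the table is then not active. So either $R$ and $R'$ are both active, or $D_{34}$ and $D_{43}$ are both active. In either case, each of the eight roots in $R\cup R'$ lies in an active quadrilateral. These roots are the vertices of a cube with facets
$$R,\ R',\ D_{12},\ D_{21},\ D_{34},\ D_{43}.\tag{6}$$

No quadrilateral outside (6) is active. Indeed, every other diamond $D_{ij}$ has $ij\in U$, so it is not a face. Of the four other rectangles, two contain $12$ and are not faces. The remaining two are $\{2,3\}\times\{1,4\}$ and $\{2,4\}\times\{1,3\}$. They are the only possible quadrilateral faces at $34$ and at $43$, respectively, so they are not active.

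Thus each vertex of the cube lies in at least two active members of (6). The remaining members are pairwise disjoint, so they belong to one pair of opposite facets. The other four facets are active, and in a suitable basis they are $[\pm y_1,\pm y_2]$. Lemma 10(b) gives (B).

This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

A combinatorial 3-cube is simple, so its six facet planes can be translated independently by small amounts. Hence $\dim\Lambda(P)=6-3=3$.

Let $P$ be decomposable and not a combinatorial 3-cube. The edge scalars of a quadrilateral form a 2-dimensional space. So it suffices to find a quadrilateral face $F$ with the following property: if the scalars of a deformation $\psi$ vanish on the edges of $F$, then they vanish on all edges.

**The case $d\ge4$.** Take $F$ and $\mathcal C$ from Section 5, and let $\psi$ be such a deformation. By Lemma 6 applied to $\psi$, if the scalars vanish on one quadrilateral of a triangular prism, they vanish on the whole prism. So after a translation, $\psi=0$ on all vertices of members of $\mathcal C$.

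By Section 5 these are all the vertices of $P$, except those of $T$ in family (B). A vertex $u\in T$ has at least two neighbours outside $T$. So $\psi(u)$ is parallel to two non-parallel edges, and $\psi(u)=0$.

**The case $d=3$.** In (A) and (D), each vertex lies in exactly two quadrilateral faces, and these faces are connected through shared vertices. By Lemma 6, if one of them is inactive for $\psi$, then all are, and $\psi$ is trivial. So any quadrilateral face serves as $F$.

In (B), the underlying graph has only one 4-cycle. So the only possible quadrilateral faces are the four *sides* $[\pm y_1,\pm y_2]$ and the two *caps* $\{\pm y_1+\varepsilon h,\pm y_2+\varepsilon h\}$, $\varepsilon=\pm1$. The sides are faces, being the preimages of the edges of the projection of $P$ along $h$.

As $P$ is not a cube, one cap is not a face. Each of its vertices then lies in exactly two quadrilateral faces, which are consecutive sides. So if one side is inactive for $\psi$, all four are. The other cap cannot then be active, by Lemma 6(c), and $\psi$ is trivial. Any side serves as $F$.

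The deformation cone is therefore a pointed 2-dimensional cone with $P$ in its interior. Write $P=Q_1+Q_2$ along its two extreme rays. Extreme rays correspond to indecomposable polytopes, and the description of the summands follows. ∎

## 8. Proofs of the corollaries

We need three observations.

**(i) For $w\equiv1$, every element of $U$ is a vertex.** Suppose that $u$ is a convex combination, with positive coefficients, of other elements of $U$. By (U1), in every basis from $U$ containing $u$, each of these elements $v$ has $u$-coordinate $1$. In particular $v\ne-u$, so there is a basis containing both $u$ and $v$. In it that coordinate is $0$, a contradiction.

**(ii) Linear automorphisms of the set of all roots on $[n]$** are coordinate permutations up to a global sign. This is the standard description of the automorphism group of the root system $A_{n-1}$.

**(iii) Realizations of (B) by roots on $[n]$, $n\ge4$.** The vector $2h=(y+h)-(y-h)$ is a difference of roots in at least $2(n-2)$ ways. A root has exactly $2(n-2)$ such representations. A vector $e_i+e_j-e_k-e_l$ with distinct indices has four, and any other nonzero vector has at most two. After relabelling, there are therefore two possibilities.

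- $2h=e_1-e_2$, and the quadruples $\{\pm y_i\pm h\}$ are $\{1k,k1,2k,k2\}$ for $k\ge3$.
- $n=4$, $2h=e_1+e_2-e_3-e_4$ and $T=\emptyset$. The quadruples are $\{13,31,24,42\}$ and $\{14,41,23,32\}$.

*Proof of Corollary 3.* The point $(e_i-e_j)/\rho(i,j)$ is a vertex exactly when $\rho(i,j)<\rho(i,k)+\rho(k,j)$ for all $k\ne i,j$. This is a result of Aliaga and Guirao; see [AFGZ, §2]. These pairs form a weighted graph whose shortest-path metric is $\rho$. They give a weighted system with $U=-U$ and $w(-u)=w(u)$.

Since $U=-U$, families (C) and (D) cannot occur. In (A) and (B), both $w$ and $w-\ell$ are even on a symmetric spanning set, so $\ell=0$. By (ii), family (A) gives metric 1. By (iii), family (B) gives either metric 2 or a 4-cycle with equal opposite edges, which is metric 3.

Conversely, the vertex criterion shows that metric 1 gives (A), and that metrics 2 and 3 give (B). ∎

*Proof of Corollary 4.* The polytope is $\operatorname{conv}U$, where $U$ consists of the columns of a totally unimodular representation and their negatives. Up to linear isomorphism it depends only on the matroid [DJK, Theorem 3.2]. By (i), Theorem 1 applies with $w\equiv1$.

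The sets in Theorem 1 with $U=-U$ are those of (A), and those of (B) with $|T|\in\{0,2\}$. They represent $K_n$, $K_{2,n-2}$ and $K_{1,1,n-2}$. Each of these families allows $w\equiv1$. ∎

*Proof of Corollary 5.* Strong connectivity means that $0$ is interior to the polytope within the hyperplane $\sum x_i=0$. By (i), Theorem 1 applies with $w\equiv1$, and all four families allow this weight.

Family (C) cannot occur, because it is not graphic. Family (A) is the complete digraph. By (iii), family (B) gives exactly the digraphs in item 2. In (D), $U\cup-U$ consists of all twelve roots on four indices. So (1) and (ii) show that $U$ is the complement of a directed 4-cycle. ∎
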